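# Gomory-Hu Tree in Simple Graphs via Random Neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud, Krauthgamer and Trabelsi (STOC 2021) showed that a Gomory-Hu tree of a simple $n$-node graph can be constructed in randomized $\tilde O(n^{2.5})$ time. We give a short, elementary proof of this theorem, with the stronger (known) bound $\tilde O(n^2)$.

The algorithm picks a random node, keeps a random half of its neighbors, and computes a minimum cut between them and a pivot. A count of edges shows that repeating this step finds every minimum cut to the pivot that the isolating-cuts method misses. No expander decomposition, tree packing, approximate cut or perturbation of weights is used.

## 1 Introduction

The minimum cuts between all pairs of nodes of an undirected graph can be stored in one tree.

**Theorem 1.1 (Gomory and Hu [GH61]).** *Every undirected graph $G$ has a weighted tree $T$ on $V(G)$ with the following property. For all distinct $s,t$, deleting a lightest edge on the $s$–$t$ path of $T$ partitions $V(G)$ into a minimum $(s,t)$-cut of $G$, whose value is the weight of that edge.*

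The classical construction of such a *Gomory-Hu tree* solves $n-1$ Max-Flow instances. For dense graphs, cubic time stood until Abboud, Krauthgamer and Trabelsi [AKT21a] obtained $\tilde O(n^{2.5})$ for *simple* graphs, that is, unweighted graphs without parallel edges. (The notation $\tilde O$ suppresses factors polylogarithmic in $n$.) Faster and more general algorithms followed, and our concern is with the proof.

**Question 1.2.** *Does the subcubic bound have a proof short enough to present in full in one lecture?*

### 1.1 Results

We give such a proof.

**Theorem 1.3.** *A Gomory-Hu tree of a simple graph on $n$ nodes can be constructed by a randomized algorithm in $\tilde O(n^2)$ time, with success probability $1-1/\mathrm{poly}(n)$.*

Apart from textbook properties of cuts, we import only the correctness of the Gomory-Hu algorithm, Nagamochi-Ibaraki sparsification, and single-pair Max-Flow algorithms. All of these are also used in [AKT21a]. Everything else is proved here, including the isolating-cuts lemma.

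**All-Pairs Max-Flow.** Traversing the tree once from each node gives all pairwise values in $O(n^2)$ time.

**Corollary 1.4.** *All-Pairs Max-Flow in simple graphs can be solved in $\tilde O(n^2)$ time, with success probability $1-1/\mathrm{poly}(n)$.*

**More Bounds.** Exchanging one Max-Flow routine removes the dependence on interior-point methods.

**Theorem 1.5.** *Using only combinatorial Max-Flow algorithms, the construction in Theorem 1.3 takes $\tilde O(n^2+mn^{2/3})$ time on graphs with $m$ edges.*

For connected graphs $n-1\le m\le n^2$. Hence Theorems 1.3 and 1.5 also imply the two density-dependent bounds established in [AKT21a], namely $\tilde O(n^{3/2}m^{1/2})$ and, combinatorially, $\tilde O(n^{11/6}m^{1/2})$. The other bounds listed there for sparse graphs come from [AKT20a] and are not reproved.

### 1.2 Previous Algorithms

Bhalgat et al. [BHKP07] used tree packings to obtain $\tilde O(mn)$ time in unweighted graphs. The algorithm of [AKT21a] combines isolating cuts with expander decompositions. It treats three kinds of expanders separately, and then analyzes how correct estimates spread through the unknown tree. Refinements of the expander approach reached almost-quadratic time in simple graphs [AKT21b, LPS21, Zha22]. For weighted graphs, $\tilde O(n^2)$ time was achieved in [AKL+22] and almost-linear time in [ALPS23, AKL+25].

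The simplest earlier route we know of is due to Probst Gutenberg, Kyng, Yuan and Yuan [GKYY25]. For unweighted graphs they reduce the problem to Max-Flow instances of total size $\tilde O(m)$. Their result is more general than ours, and stronger on sparse graphs. We trade that generality for brevity. We spend $\tilde O(n/w)$ cheap flows on the cuts of value about $w$, and in a simple graph this is enough to hit each desired cut directly by independent trials. The search for cuts therefore needs no recursion, and it is analyzed one cut at a time without reference to the unknown tree.

### 1.3 Technical Overview

Fix a pivot $p$, and let $C_v$ be the smallest side containing $v$ of a minimum $(v,p)$-cut. Splitting along all the sets $C_v$ for a random pivot separates two thirds of the remaining node pairs in expectation. So $O(\log n)$ rounds suffice, and the task is to compute these sets.

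We compute them in order of value. Suppose the cuts of value below $w$ are known, and let $U$ be the set of nodes whose cut is not yet known. Consider $v\in U$ whose cut has value in $[w,2w)$. If $v$ is the only node of $U$ in $C_v$, the isolating-cuts method finds $C_v$.

Otherwise, let $d$ be the number of neighbors of $v$ inside $C_v$. The cut $C_v$ is no more expensive than $\{v\}$, so at most $d$ of its edges avoid $v$. This has two consequences.

- The set $C_v\setminus\{v\}$ is a cut of value at most $2d$ separating a node of $U$ from $p$. Hence $d\ge w/2$.
- On average, each of these $d$ neighbors has at most one neighbor outside $C_v$.

So if $u$ is a random node and $K$ is a random half of its neighbors in $U$, then $v\in K\subseteq C_v$ with probability $\Omega(w/n)$. In that event a flow from $K$ to $p$ reveals $C_v$. We run $\tilde O(n/w)$ such flows, and each costs $\tilde O(nw)$ after sparsification.

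### 1.4 Related Work

**The framework.** Random pivots and the reduction to single-source cuts come from [BHKP07, AKT20b], and Section 4 is a variant of that reduction. See [Kol22] for a different one. The isolating-cuts lemma is due to [LP20] and, independently, [AKT21a]. Lemma 2.3 is a known accounting argument [BHKP07, AKT20a]. The budget of about $n/w$ flows on a sparsifier with $O(nw)$ edges appears in [AKT21b, LPS21, Zha22].

**Friendly cuts.** Our two cases are close to the distinction between unfriendly and friendly cuts in [AKT22]. There, the former are found by isolating cuts together with approximate connectivities, and the latter by expander-based methods. The set $C_v\setminus\{v\}$ is also studied in [KK26].

**Neighborhoods in simple graphs.** Using neighborhoods to locate minimum cuts goes back to Matula [Mat87]. Our sampling step is closest to 2-out contraction [GNT20] and star contraction [AEG+22], and the latter was applied to all-pairs cuts in the cut-query model in [KK25]. Those methods contract many stars at once and need the cut to survive all the contractions. We contract part of a single star. To our knowledge, the new element here is Lemma 5.1 and its use in place of the expander machinery.

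## 2 Preliminaries

### 2.1 General Notations

The input is a simple graph $G=(V,E)$ with $n$ nodes and $m$ edges. The neighborhood $N(u)$ and the degree $\deg(u)$ always refer to $G$. We assume that $G$ is connected. Otherwise we treat each component separately, keeping the original $n$ inside all logarithms, and join the trees by edges of weight zero.

A *cut* is a set $S$ of nodes, and its *value* $\delta(S)$ is the number of edges leaving it. An *$(A,B)$-cut* contains $A$ and is disjoint from $B$. We omit braces around singletons. Contraction keeps parallel edges and discards loops. A set of nodes in a contracted graph is identified with the subset of $V$ it represents, which has the same value. We use submodularity and posimodularity:

$$\delta(A\cap B)+\delta(A\cup B)\le\delta(A)+\delta(B),\qquad \delta(A\setminus B)+\delta(B\setminus A)\le\delta(A)+\delta(B).$$

### 2.2 Max-Flow Algorithms

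**Fact 2.1.** *In an undirected graph with $n'$ nodes, $m'$ edges and polynomially bounded integer capacities, a maximum flow can be computed in time*

- *(a) $\tilde O(m'+n'F)$, where $F$ is the flow value [KL15];*
- *(b) $\tilde O(m'+(n')^{3/2})$ [BLL+21];*
- *(c) $\tilde O(m'(n')^{2/3})$ [GR98].*

Algorithms (a) and (c) are combinatorial. Algorithms (a) and (b) are randomized, but a maximum flow can be verified in linear time. Thus $O(\log n)$ attempts reduce the failure probability of each call to any inverse polynomial in $n$, and we ignore these failures from now on.

### 2.3 The Gomory-Hu Algorithm and Partial Trees

The algorithm maintains a weighted tree $T$ whose *super-nodes* partition $V$. It starts from the single super-node $V$. The *auxiliary graph* $G_X$ of a super-node $X$ is obtained from $G$ by contracting, for each component of $T-X$, the union of its super-nodes. Let $n_X$ and $m_X$ be its numbers of nodes and edges.

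A *split* takes distinct $s,t\in X$ and a minimum $(s,t)$-cut $S$ of $G_X$. It replaces $X$ by $X\cap S$ and $X\setminus S$, joined by an edge of weight $\delta(S)$. Each former neighbor of $X$ is attached to $X\cap S$ if its contracted node lies in $S$, and to $X\setminus S$ otherwise. A tree reached by a sequence of splits is a *partial tree*.

**Fact 2.2 ([GH61]).** *A partial tree whose super-nodes are all singletons is a Gomory-Hu tree of $G$.*

By construction, the auxiliary graph of $X\setminus S$ is $G_X$ with $S$ contracted. A split changes neither the auxiliary graphs of other super-nodes nor the cuts defined by existing tree edges.

**Lemma 2.3.** *In a partial tree, $\sum_X n_X\le 3n$ and $\sum_X m_X\le 3m$. All the auxiliary graphs can be built in $O(m)$ total time.*

*Proof.* The first bound holds because $n_X$ is $|X|$ plus the degree of $X$ in $T$.

An edge $xy\in E$ appears in $G_X$ exactly when $X$ lies on the tree path between the super-nodes of $x$ and $y$. The weight of a tree edge is the number of these paths that use it. Hence $\sum_X m_X=m+W$, where $W$ is the total weight of $T$. Complete $T$ to a Gomory-Hu tree and root it. The weight of each edge is the minimum cut value between its endpoints, so it is at most the degree in $G$ of the lower endpoint. Thus $W\le 2m$.

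To build the graphs, root $T$ and walk along the path of each edge of $G$. ∎

### 2.4 Latest Cuts

Let $A,B$ be disjoint nonempty sets of nodes in a multigraph $H$. By submodularity, the minimum $(A,B)$-cuts are closed under intersection. So one of them is contained in all the others. It is called the *latest* cut, and we denote it by $L(A,B)$. To compute it, contract $A$ and $B$, find a maximum flow, and take the nodes reachable from $A$ in the residual graph.

Once $H$ and a pivot $p$ are fixed, we write $C_v=L(v,p)$.

**Lemma 2.4.** *Let $u,v\ne p$ be nodes of $H$.*

- *(a) If $v\in A\subseteq C_v$ and $p\in B\subseteq V(H)\setminus C_v$, then $L(A,B)=C_v$.*
- *(b) If $v\in Z$ and $\delta(Z\cup C_v)\ge\delta(Z)$, then $C_v\subseteq Z$.*
- *(c) If $u\in C_v$, then $C_u\subseteq C_v$. If $u\notin C_v$ and $v\notin C_u$, then $C_u\cap C_v=\emptyset$.*

*Proof.* (a) Every $(A,B)$-cut is a $(v,p)$-cut, and $C_v$ is an $(A,B)$-cut. So $C_v$ is a minimum $(A,B)$-cut, and it is contained in all the others.

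(b) Submodularity gives $\delta(Z\cap C_v)\le\delta(C_v)$. So $Z\cap C_v$ is a minimum $(v,p)$-cut and must contain $C_v$.

(c) Since $C_v\cup C_u$ is a $(v,p)$-cut, the first statement follows from (b) applied to $u$ and $Z=C_v$. In the second case, $C_u\setminus C_v$ is a $(u,p)$-cut and $C_v\setminus C_u$ is a $(v,p)$-cut. Posimodularity forces both to be minimum, so $C_u\subseteq C_u\setminus C_v$. ∎

### 2.5 Nagamochi-Ibaraki Sparsification

**Fact 2.5 ([NI92]).** *Given a multigraph $H$ and an integer $k\ge1$, one can find in linear time a subgraph $H_k$ with at most $k|V(H)|$ edges, in which every cut $S$ has value at least $\min\{\delta(S),k\}$.*

The cuts of value below $k$ are therefore the same in $H$ and $H_k$, with the same values. Given $H_k$, a *capped query* for a nonempty set $K\not\ni p$ returns $L(K,p)$ if its value is below $k$, and nothing otherwise. To answer it, attach a new sink to $p$ by an edge of capacity $k$ and send a maximum flow from $K$ to that sink. By Fact 2.1(a) this takes $\tilde O(k|V(H)|)$ time.

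## 3 A Motivating Example and the Isolating-Cuts Procedure

### 3.1 A Single Large Subtree

The hardest example in [AKT21a] has a Gomory-Hu tree consisting of two large stars with adjacent centers $v$ and $p$. Suppose all connectivities are $\Theta(n)$. The cut $C_v$ is the whole star of $v$, but almost every other node has a singleton as its minimum cut to $p$. So it appears that one must identify $v$ among $\Theta(n)$ candidates.

By Lemma 2.4(a), however, any set $K$ with $v\in K\subseteq C_v$ serves as well as $v$. We show in Section 5 that, in this example, a random half of a random neighborhood is such a set with constant probability. The opposite situation, in which $C_v$ contains no other well-connected node, is handled by the following procedure.

### 3.2 The Isolating-Cuts Procedure

**Lemma 3.1 ([LP20, AKT21a]).** *Let $H$ be a connected multigraph with $n'$ nodes and $m'$ edges, let $p$ be a pivot, and let $\emptyset\ne U\subseteq V(H)\setminus\{p\}$. One can compute a $(v,p)$-cut $I_v$ for every $v\in U$, such that $I_v=C_v$ whenever $C_v\cap U=\{v\}$. The time is $\tilde O(m'+(n')^{3/2})$, or $\tilde O(m'(n')^{2/3})$ combinatorially.*

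*Proof.* Number the nodes of $U\cup\{p\}$ by $0,\dots,|U|$ in binary. For each bit position, compute a minimum cut separating the nodes whose bit is $0$ from those whose bit is $1$. For $v\in U$, let $R_v$ be the intersection of the sides containing $v$. The sets $R_v$ are pairwise disjoint and avoid $p$. Output $I_v=L(v,V(H)\setminus R_v)$.

Suppose $C_v\cap U=\{v\}$, and let $Z$ be the side containing $v$ for some bit. The sets $Z$ and $Z\cup C_v$ contain the same nodes of $U\cup\{p\}$. So $\delta(Z\cup C_v)\ge\delta(Z)$, and Lemma 2.4(b) gives $C_v\subseteq Z$. Hence $C_v\subseteq R_v$, and $I_v=C_v$ by Lemma 2.4(a).

The first stage uses $O(\log n')$ flows in $H$. In the second stage, $I_v$ is computed in $H$ with the complement of $R_v$ contracted. These graphs have at most $2n'$ nodes and $2m'$ edges altogether. Now apply Fact 2.1(b) or (c). ∎

## 4 The Main Algorithm

Fix a constant $\gamma\ge1$, which controls the error probability, and store the adjacency matrix of $G$. This section derives Theorems 1.3 and 1.5 from the next lemma, which is proved in Section 5.

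**Lemma 4.1.** *Given an auxiliary graph $G_X$ and a pivot $p\in X$, one can compute the cuts $C_v$ of $G_X$ and their values for all $v\in X\setminus\{p\}$, with error probability at most $|X|\,n^{-\gamma-2}$. The time is $\tilde O(n\,n_X+m_X)$, or $\tilde O(n\,n_X+m_Xn^{2/3})$ combinatorially.*

**The Algorithm.** Start from the one-node partial tree and perform $r=\lceil(\gamma+2)\log_3 n\rceil$ rounds. In each round, build the auxiliary graphs and do the following for each of the current super-nodes $X$ with $|X|\ge2$.

1. Choose $p\in X$ uniformly at random.
2. Compute $C_v$ for all $v\in X\setminus\{p\}$ by Lemma 4.1.
3. Scan these nodes in nondecreasing order of $|C_v|$. If $v$ is still in the super-node of $p$, split that super-node along $C_v$.

### 4.1 Running Time Analysis

Step 3 makes fewer than $|X|$ splits, each in $O(n_X)$ time, so Step 2 dominates. By Lemmas 2.3 and 4.1, a round takes $\tilde O(n^2)$ time, or $\tilde O(n^2+mn^{2/3})$ combinatorially. There are $O(\log n)$ rounds. A run that exceeds this bound because of an error is aborted.

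### 4.2 Correctness Analysis

We first analyze an ideal run, in which Step 2 never errs.

**Claim 4.2.** *Every split in Step 3 is legal. Two nodes $x,y\in X$ remain in a common super-node only if both differ from $p$ and $C_x=C_y$.*

*Proof.* When $v$ is scanned, the auxiliary graph of the super-node of $p$ is $G_X$ with the previously used cuts $C_u$ contracted. If $v$ is still in that super-node, it lies in none of these cuts. By Lemma 2.4(c), each of them is then contained in $C_v$ or disjoint from it. So $C_v$ is a $(v,p)$-cut of the current auxiliary graph. It is a minimum one, because contraction creates no new cuts.

Every $x\ne p$ leaves the super-node of $p$, at the latest when it is scanned. If it leaves in the split along $C_v$, then $C_x\subseteq C_v$ by Lemma 2.4(c). If the inclusion were strict, $x$ would have been scanned before $v$ and would have left already. Hence $C_x=C_v$. ∎

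**Claim 4.3.** *The expected number of pairs in $X$ that remain together after the round is at most $\frac13\binom{|X|}{2}$.*

*Proof.* Let $\lambda(\cdot,\cdot)$ denote minimum cut values in $G_X$. Suppose $x,y$ remain together under the pivot $p$. Then $C_x=C_y$, and so $\lambda(x,p)=\lambda(y,p)$.

Take a minimum cut separating $x$ from $y$, and let $Z$ be its side avoiding $p$, say with $x\in Z$. Then $Z$ is an $(x,p)$-cut that misses $y\in C_x$, so it is not a minimum $(x,p)$-cut. Therefore
$$\lambda(x,y)>\lambda(x,p)=\lambda(y,p).$$
Thus $\{x,y\}$ is the unique best-connected pair in the triple $\{p,x,y\}$. Each triple of $X$ consequently accounts for at most one combination of a pivot and a surviving pair. The expectation is at most $\binom{|X|}{3}/|X|\le\frac13\binom{|X|}{2}$. ∎

*Proof of Theorems 1.3 and 1.5.* In the ideal run, the expected number of pairs sharing a super-node after $r$ rounds is at most $3^{-r}n^2\le n^{-\gamma}$. So with probability at least $1-n^{-\gamma}$ all super-nodes are singletons, and the output is a Gomory-Hu tree by Fact 2.2.

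The real run agrees with the ideal one until Step 2 errs. By Lemma 4.1, this happens with probability at most $r\,n^{-\gamma-1}$. The total failure probability is $O(n^{-\gamma})$. ∎

## 5 The Neighborhood-Guided Querying Procedure

We now prove Lemma 4.1. Fix $G_X$ and $p\in X$. All cuts below are cuts of $G_X$, while neighborhoods are taken in $G$.

**The Procedure.** Set $U=X\setminus\{p\}$. For $w=1,2,4,\dots$, as long as $w<n$ and $U\neq\emptyset$, perform the following *phase*.

1. Apply Lemma 3.1 to $G_X$, $p$ and $U$.
2. Compute the sparsifier of $G_X$ with $k=2w$, and make $\lceil 8(\gamma+2)(n/w)\ln n\rceil$ independent *trials*. In a trial:
   - choose $u$ uniformly from all of $V$;
   - put each node of $N(u)\cap U$ into a set $K$ independently with probability $1/2$;
   - if $K\ne\emptyset$, make a capped query for $K$.
3. The *candidates* are the cuts of value below $2w$ found in Steps 1 and 2. For every $v\in U$ that lies in a candidate, output the candidate containing $v$ that has the least value, breaking ties by fewest nodes. Remove all these nodes $v$ from $U$.

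### Running Time Analysis

Since $n_X\le n$, Step 1 takes $\tilde O(m_X+n\,n_X)$ time, or $\tilde O(m_Xn^{2/3})$ combinatorially. The sparsifier takes $O(m_X)$ time. A trial forms $K$ in $O(n_X)$ time from the adjacency matrix, and its query takes $\tilde O(w\,n_X)$ time. So all the trials of a phase take $\tilde O(n\,n_X)$ time. Step 3 scans $\tilde O(n)$ candidates with at most $n_X$ nodes each. There are $O(\log n)$ phases, which gives the bounds in Lemma 4.1.

### Correctness Analysis

**Lemma 5.1.** *Let $v\in U$, and let $d=|N(v)\cap C_v|$, with $C_v$ viewed as a subset of $V$. Then:*

- *(a) $\delta(C_v\setminus\{v\})\le 2d$;*
- *(b) a trial satisfies $v\in K\subseteq C_v$ with probability at least $d/(4n)$.*

*Proof.* Let $b$ be the number of edges between $C_v\setminus\{v\}$ and $V\setminus C_v$. Because $G$ is simple, exactly $d$ edges join $v$ to the rest of $C_v$. Also, $\{v\}$ is a $(v,p)$-cut of $G_X$. Hence
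$$b+\deg(v)-d=\delta(C_v)\le\deg(v),$$
that is, $b\le d$. Part (a) follows, since $\delta(C_v\setminus\{v\})=b+d$.

For (b), assume $d>0$ and let $D=N(v)\cap C_v$. For $u\in D$, let $b_u$ be the number of neighbors of $u$ outside $C_v$. Then $\sum_{u\in D}b_u\le b\le d$. A trial that chooses $u\in D$ succeeds if it keeps $v$ and keeps none of these $b_u$ neighbors. This has probability at least $2^{-1-b_u}$. By convexity of $t\mapsto2^{-t}$, the success probability is at least
$$\frac1n\sum_{u\in D}2^{-1-b_u}\;\ge\;\frac{d}{2n}\,2^{-b/d}\;\ge\;\frac{d}{4n}.\qquad∎$$

*Proof of Lemma 4.1.* We show by induction that, barring the failure events below, phase $w$ begins with
$$U=\{v\in X\setminus\{p\}:\ \delta(C_v)\ge w\}$$
and with correct outputs for all other nodes of $X\setminus\{p\}$. This holds for $w=1$ because $G$ is connected.

Every candidate avoids $p$ and has value below $2w$. So a node $v$ with $\delta(C_v)\ge2w$ lies in no candidate and stays in $U$. Now let $w\le\delta(C_v)<2w$. If $C_v$ is a candidate, Step 3 selects it for $v$, because it is contained in every minimum $(v,p)$-cut. It remains to show that $C_v$ is a candidate.

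- If $C_v\cap U=\{v\}$, then Step 1 finds $C_v$.
- Otherwise, $C_v\setminus\{v\}$ is an $(x,p)$-cut of $G_X$ for some $x\in U$, so its value is at least $w$. Lemma 5.1(a) gives $d\ge w/2$. By Lemma 5.1(b), each trial then has $v\in K\subseteq C_v$ with probability at least $w/(8n)$. In that event its query returns $C_v$, by Lemma 2.4(a). All the trials fail with probability at most $e^{-(\gamma+2)\ln n}=n^{-\gamma-2}$.

Since $1\le\delta(C_v)\le\deg(v)<n$, each node $v$ is due in exactly one phase. A union bound over $X$ completes the proof. ∎

## 6 Conclusion

Inside a simple graph, each minimum cut to a pivot is found either by isolating cuts or by one flow from half of a random neighborhood. Together with random pivots, this gives the theorem of [AKT21a] with running time $\tilde O(n^2)$. We close with two remarks.

- The absence of parallel edges is needed in Lemma 5.1, where $d$ edges at $v$ provide $d$ distinct choices of $u$. Auxiliary graphs may have parallel edges, which is why the trials sample from $G$. We do not know an equally simple sampling rule for weighted graphs.
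- Flows of large value occur only in Lemma 3.1. Its isolating cuts are the only reason that the combinatorial bound in Theorem 1.5 exceeds $\tilde O(n^2)$.
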